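# A direct proof of Anashin's ergodicity criterion for 1-Lipschitz p-adic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anashin's main ergodic theorem says that a 1-Lipschitz map of p-adic integers preserves Haar measure exactly when it is balanced modulo every power of p, and is ergodic exactly when it is a single cycle modulo every power of p. We prove the full multivariate theorem in four short paragraphs, using only the definition of the measure by covers. We also give a short self-contained proof of the second principal result of Anashin's paper, the criterion for ergodicity on a sphere.

## 1. The theorem and its known proofs

Let $p$ be a prime, $X=\mathbb Z_p^n$ and $Y=\mathbb Z_p^m$, with $m\le n$. For $k\ge1$, let $X_k$ be the finite set of residue classes of $X$ modulo $p^k$. We call these classes *balls*. The Haar probability measure is given by $\mu(B)=1/|X_k|$ for $B\in X_k$ and, for measurable $E$, by

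$$\mu(E)=\inf\Big\{\sum_i\mu(B_i)\ :\ (B_i)\text{ is a countable cover of }E\text{ by balls}\Big\}.\tag{1}$$

We use the same notation on $Y$.

A map $F:X\to Y$ is 1-Lipschitz if it preserves congruence modulo every $p^k$. It is then continuous and induces maps $F_k:X_k\to Y_k$. We call $F_k$ *balanced* if all its fibres have the same size. When $X=Y$, this means that $F_k$ is bijective.

The map $F$ *preserves measure* if $\mu(F^{-1}E)=\mu(E)$ for every measurable $E$. A map $F:X\to X$ is *ergodic* if it preserves measure and every measurable $A$ with $F^{-1}A=A$ has measure $0$ or $1$.

> **Theorem A** (Anashin [1, Theorem 1.2 and Proposition 4.1]). Let $F:X\to Y$ be 1-Lipschitz.
>
> (a) $F$ preserves measure if and only if every $F_k$ is balanced.
>
> (b) When $X=Y$, the map $F$ is ergodic if and only if every $F_k$ is a permutation with a single cycle.

### Previous proofs

**Anashin** [1, §§2–4] treats $m=n$ and $m\le n$ separately, constructs $F^{-1}$ when $m=n$, and uses inner and outer regularity. His proof of sufficiency in (b) asserts that a closed set of positive measure contains a ball. That assertion is false: the closed set $\mathbb Z_p\setminus\bigcup_{j\ge0}(j+p^{j+2}\mathbb Z_p)$ has measure at least $1/2$ and contains no ball. The proofs below avoid this step.

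**Kingsbery, Levin, Preygel and Silva** [2] treat self-maps of profinite groups. They identify the system with an inverse limit of finite systems. They then cite the theorem that measure preservation and ergodicity pass to inverse limits.

**Durand and Paccaut** [3, §3] treat $m=n=1$. They construct a conjugacy to $x\mapsto x+1$, and deduce unique ergodicity and then ergodicity.

**Diao and Silva** [4, §3] give the simplest proof I know. It is stated for rational maps in one variable, but the argument applies to 1-Lipschitz self-maps generally. It passes from single cycles to ergodicity in five steps:

1. $F$ is invertible, by nested balls and completeness.
2. $F$ is locally isometric.
3. $F$ preserves the measure of balls, and hence of all Borel sets.
4. Every invariant probability measure agrees with $\mu$ on balls, and hence equals $\mu$.
5. Unique ergodicity implies ergodicity.

The extensions from balls in steps 3 and 4, and the implication in step 5, are left to general theory.

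### What is new

The contribution is the proof. It omits steps 1, 2, 4 and 5: no inverse map, conjugacy or second invariant measure appears. It also quotes no uniqueness, density or ergodic theorem. Both nontrivial implications come from one operation, summing an identity for balls over a cover. All dimensions $m\le n$ are handled at once.

The individual devices are classical. The partition into iterates of a ball also appears in [4], and the last inequality of the proof is the idea behind Knopp's zero–one lemma [5]. The simplification is that these two devices suffice.

Section 2 is the entire proof of Theorem A. Section 3 treats the sphere criterion and is not needed for Theorem A.

## 2. Proof of Theorem A

Throughout, $F^{-j}E$ denotes the preimage of $E$ under the $j$-th iterate.

**(a), necessity.** For $B\in Y_k$, the set $F^{-1}B$ is the union of the balls in the fibre of $F_k$ over $B$. Hence $\mu(F^{-1}B)=|F_k^{-1}(B)|/|X_k|$. These numbers sum to $1$ over $B\in Y_k$. So $F_k$ is balanced exactly when $\mu(F^{-1}B)=\mu(B)$ for all $B\in Y_k$. In particular, it is balanced if $F$ preserves measure.

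**(a), sufficiency.** Suppose every $F_k$ is balanced. If balls $B_i$ cover a Borel set $E\subseteq Y$, then

$$\mu(F^{-1}E)\le\sum_i\mu(F^{-1}B_i)=\sum_i\mu(B_i).$$

By (1), $\mu(F^{-1}E)\le\mu(E)$. The same inequality for $Y\setminus E$ gives equality.

**(b), necessity.** If $F$ is ergodic, then $F_k$ is a permutation by (a). The union $A$ of the balls in one of its cycles satisfies $F^{-1}A=A$ and $\mu(A)>0$. So $\mu(A)=1$, and the cycle is all of $X_k$.

**(b), sufficiency.** Suppose every $F_k$ is a single cycle. By (a), $F$ preserves measure. Let $A=F^{-1}A$ be measurable, and let $B\in X_k$. The sets $F^{-j}B$ with $0\le j<|X_k|$ are the balls of $X_k$, each listed once. Each meets $A$ in the set $F^{-j}(A\cap B)$, which has measure $\mu(A\cap B)$. Hence $\mu(A\cap B)=\mu(A)/|X_k|=\mu(A)\mu(B)$. If balls $B_i$ cover $A$, it follows that

$$\mu(A)\le\sum_i\mu(A\cap B_i)=\mu(A)\sum_i\mu(B_i).$$

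By (1), $\mu(A)\le\mu(A)^2$. So $\mu(A)$ is $0$ or $1$. ∎

**Remark 1.** The theorem holds for both the Borel σ-algebra and its completion. By (a), the preimage of a subset of a Borel null set lies in a Borel null set, so (a) extends to the completion. The proof of (b) is unchanged.

**Remark 2.** The proof applies word for word when $X=Y$ is a nonempty finite union of residue classes modulo $p^{k_0}$, with normalized measure and with $k\ge k_0$.

## 3. Ergodicity on spheres

Let $v$ be the p-adic valuation, and let $O(t)$ denote an element of $t\mathbb Z_p$. Fix $y\in\mathbb Z_p$ and $r\ge1$, and put

$$D=y+p^r\mathbb Z_p,\qquad S=\{x: v(x-y)=r\}.$$

A map $f$ is *ergodic on $S$* if $f(S)\subseteq S$ and its restriction is ergodic for the normalized measure.

Anashin's second theorem [1, Theorem 5.7] characterizes such maps in the class

$$\mathcal B=\Big\{\sum_{i\ge0}b_i\,x(x-1)\cdots(x-i+1)\ :\ b_i\in\mathbb Z_p\Big\}.$$

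This class contains the power series over $\mathbb Z_p$ that converge on $\mathbb Z_p$. For large $r$, he extends the result to the class $\mathcal A$ of 1-Lipschitz maps $f$ with $p^Nf\in\mathcal B$ for some $N$.

His proof uses Amice's theorem on local analyticity and his earlier classification of the ergodic maps in $\mathcal B$. Other routes are cycle lifting for polynomials (Desjardins–Zieve [6], Fan–Liao [7]) and analytic linearization at a fixed point (Lindahl [8]).

We need only one congruence for difference quotients: there are $\lambda,c\in\mathbb Z_p$ such that

$$f(x)-f(x')=\big(\lambda+c(x+x'-2y)+O(p^2)\big)(x-x')\qquad\text{for all }x,x'\in D.\tag{H}$$

When $r\ge2$, the term containing $c$ is absorbed in $O(p^2)$.

> **Theorem B.** Let $r\ge1$ if $p$ is odd, and $r\ge2$ if $p=2$. Suppose $f:D\to\mathbb Z_p$ satisfies (H). Then $f$ is ergodic on $S$ if and only if:
>
> - for odd $p$: $f(y)\equiv y\pmod{p^{r+1}}$ and $\lambda$ generates $(\mathbb Z/p^2\mathbb Z)^\times$;
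> - for $p=2$: $v(f(y)-y)=r+1$ and $\lambda\equiv1\pmod4$.

By Lemma 1 below, this contains Anashin's theorem. His statement for $\mathcal B$ allows $r\ge1$ when $p>3$ and $r\ge2$ when $p\le3$. His argument treats $r\ge2$ and $r\ge3$ respectively. Ours covers the whole stated range, and also $p=3$, $r=1$.

### 3.1. Two lemmas

A function is *strictly differentiable at $y$* if its difference quotient has a limit as $(x,x')\to(y,y)$ with $x\ne x'$.

**Lemma 1.** Condition (H) holds with $\lambda=f'(y)$ in each of these cases:

(i) $f\in\mathcal B$ and $r\ge1$;

(ii) $f$ is 1-Lipschitz and strictly differentiable at $y$, and $r$ is sufficiently large. This applies to every $f\in\mathcal A$.

*Proof.* Consider first a polynomial $\sum c_i(x-y)^i$ over $\mathbb Z_p$. Its difference quotient is $c_1+c_2(x+x'-2y)$ plus terms of degree at least two in $x-y$ and $x'-y$. Those terms are $O(p^2)$ on $D\times D$, which gives (H).

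The difference quotient of $x(x-1)\cdots(x-i+1)$ is, by telescoping,

$$Q_i(x,x')=\sum_{0\le j<i}\ \prod_{0\le l<j}(x-l)\prod_{j<l<i}(x'-l).$$

If $x\equiv x'\equiv y\pmod p$, each summand has at least $\lfloor i/p\rfloor-1$ factors divisible by $p$. So for $f\in\mathcal B$, the series $\sum b_iQ_i$ converges uniformly on $D\times D$ to a continuous function $Q$. Off the diagonal, $Q$ is the difference quotient of $f$. Thus $f$ is strictly differentiable at $y$, with $f'(y)=Q(y,y)$. The terms with $i\ge3p$ vanish modulo $p^2$, so (i) follows from the polynomial case.

In (ii), the difference quotients lie in $\mathbb Z_p$ and tend to $f'(y)$. So (H) holds with $c=0$ for large $r$. Functions in $\mathcal A$ are constant multiples of functions in $\mathcal B$, and hence are strictly differentiable. ∎

Say that a self-map $g$ of a subset of $\mathbb Z_p$ has *slope $a$*, where $a\in\mathbb Z_p$, if

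$$g(x)-g(x')=(a+O(p^2))(x-x')\qquad\text{for all }x,x'.$$

The iterate $g^j$ then has slope $a^j$. The next lemma is the familiar geometric-sum computation for linear congruential generators (see also [6]), done with difference quotients.

**Lemma 2.** Suppose $g$ has slope $a$, where $a\equiv1\pmod p$, and $a\equiv1\pmod4$ if $p=2$. Then

$$v\big(g^{p^k}(x)-x\big)=v\big(g(x)-x\big)+k\qquad(k\ge0).$$

In particular, if $v(g(x)-x)=s<\infty$, then $x$ has exact period $p^k$ modulo $p^{s+k}$.

*Proof.* We have

$$g^p(x)-x=\sum_{j=0}^{p-1}\big(g^j(g(x))-g^j(x)\big)=\Big(\sum_{j=0}^{p-1}a^j+O(p^2)\Big)\big(g(x)-x\big).$$

Write $a=1+pb$. Then $\sum_{j<p}a^j\equiv p+pb\binom p2\equiv p\pmod{p^2}$, because $p$ is odd or $b$ is even. This proves the formula for $k=1$. The map $g^p$ satisfies the same hypothesis, so the general formula follows by induction.

The period modulo $p^{s+k}$ therefore divides $p^k$. For $k\ge1$, it does not divide $p^{k-1}$. ∎

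### 3.2. Proof of Theorem B

Replacing $f$ by $x\mapsto f(x+y)-y$, we may take $y=0$. By (H), $f$ is 1-Lipschitz. Either side of the asserted equivalence implies $f(0)\in D$, so we may assume $f(D)\subseteq D$.

The sphere consists of $(p-1)p^k$ classes modulo $p^{r+1+k}$. By Theorem A and Remark 2, $f$ is ergodic on $S$ exactly when $f(S)\subseteq S$ and some (equivalently, every) $x\in S$ satisfies

$$x\text{ has exact period }(p-1)p^k\text{ modulo }p^{r+1+k}\quad\text{for every }k\ge0.\tag{2}$$

**Odd $p$.** Write the points of $D$ as $p^rt$. Modulo $p^{r+1}$, the map $f$ acts on $t\in\mathbb F_p$ by

$$t\mapsto f(0)/p^r+\lambda t.$$

If this affine map permutes $\mathbb F_p^\times$, it is nonconstant, hence bijective, and so it fixes $0$. Thus it permutes $\mathbb F_p^\times$ in a single cycle exactly when $f(0)=O(p^{r+1})$ and $\lambda$ is a primitive root modulo $p$.

Both sides of the theorem imply these two conditions, so assume them. Then $f(S)\subseteq S$, and

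$$f^j(x)\equiv\lambda^jx\pmod{p^2}\quad(x\in D),\qquad \sigma:=\sum_{j=0}^{p-2}\lambda^j\equiv0\pmod p.$$

Put $g=f^{p-1}$ and $a=\lambda^{p-1}$. Apply (H) along the orbits of $x,x'\in D$. Since $p\mid x+x'$, we find that $g(x)-g(x')$ equals $x-x'$ times

$$\prod_{j=0}^{p-2}\big(\lambda+c\lambda^j(x+x')+O(p^2)\big)=a+c\lambda^{p-2}\sigma\,(x+x')+O(p^2)=a+O(p^2).$$

So $g$ has slope $a$ on $D$. Also

$$g(0)=\sum_{j=0}^{p-2}\big(f^j(f(0))-f^j(0)\big)=(\sigma+O(p))f(0)=O(p^{r+2}).$$

Therefore

$$g(x)-x\equiv(a-1)x\pmod{p^{r+2}}\qquad(x\in S).$$

If $a\equiv1\pmod{p^2}$, then (2) fails at $k=1$.

Otherwise $v(g(x)-x)=r+1$. By Lemma 2, $x$ has exact period $p^k$ under $g$ modulo $p^{r+1+k}$. Its period under $f$ is a multiple of its period modulo $p^{r+1}$, which is $p-1$. So that period is $(p-1)p^k$, and (2) holds.

Finally, the order of $\lambda$ modulo $p^2$ is $p-1$ or $p(p-1)$. Thus $a\not\equiv1\pmod{p^2}$ exactly when $\lambda$ generates $(\mathbb Z/p^2\mathbb Z)^\times$.

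**The case $p=2$.** Here $r\ge2$, so $f$ has slope $\lambda$ on $D$. The sphere is a single class modulo $2^{r+1}$. Fix $x\in S$ and put $d=f(x)-x$. Then

$$f^2(x)-x=(1+\lambda+O(4))\,d.$$

Condition (2) for $k=0,1,2$ forces $v(d)=r+1$ and $v(f^2(x)-x)=r+2$. Hence it forces $\lambda\equiv1\pmod4$.

Conversely, suppose $v(d)=r+1$ and $\lambda\equiv1\pmod4$. Then $f(S)\subseteq S$, and Lemma 2 gives (2).

Finally, when $\lambda\equiv1\pmod4$,

$$d=f(0)+(\lambda-1+O(4))x\equiv f(0)\pmod{2^{r+2}}.$$

So $v(d)=r+1$ exactly when $v(f(0))=r+1$. ∎

### 3.3. Consequences

**All small spheres.** Let $f$ be 1-Lipschitz and strictly differentiable at $y$, and apply Theorem B for all large $r$. For odd $p$, the map is ergodic on all sufficiently small spheres about $y$ exactly when $f(y)=y$ and $f'(y)$ generates $(\mathbb Z/p^2\mathbb Z)^\times$. For $p=2$ this never happens. This contains [1, Theorem 1.3].

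**Locally analytic maps.** These are strictly differentiable. So, for large $r$, Theorem B applies to 1-Lipschitz locally analytic maps of every order. This is the extension asked about at the end of [1].

**Perturbed monomials.** Let $p$ be odd, let $r,\ell\ge1$, and let $u:\mathbb Z_p\to\mathbb Z_p$ be any 1-Lipschitz map. Then $f(x)=x^\ell+p^{r+1}u(x)$ satisfies (H) at $y=1$ with $\lambda=\ell$, and $f(1)\equiv1\pmod{p^{r+1}}$. So $f$ is ergodic on the sphere of radius $p^{-r}$ about $1$ exactly when $\ell$ generates $(\mathbb Z/p^2\mathbb Z)^\times$. This recovers Anashin's solution of Khrennikov's problem, with no smoothness assumption on $u$. Non-smooth perturbations for $p=2$ were treated in [9].

**The excluded case.** Theorem B fails for $p=2$, $r=1$. The map $f(x)=x+x^2$ preserves $S=2+4\mathbb Z_2$, has slope $1$ there, and satisfies $v(f(x)-x)=2$. By Lemma 2 and Theorem A it is ergodic on $S$, although $f(0)=0$.
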